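\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname\ }
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\NS}{\mathrm{NS}_{\R}}
\DeclareMathOperator{\Vol}{Vol}

\title{\bf An effective duality between pseudo-effective divisors\\
and movable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\it We bound the degree of the curves needed in
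the duality theorem of Boucksom, Demailly, P\u aun and Peternell. On a
projective $n$-fold, a divisor class of norm one at distance $\varepsilon$
from the pseudo-effective cone is negative on a covering family of curves of
degree $O(\varepsilon^{-(n-1/2)})$. For $2\le p\le n$, it fails to be
pseudo-effective on a covering family of $p$-dimensional subvarieties of
degree $O(\varepsilon^{-(n-p)})$. For line bundles all constants are
explicit. The exponent $n-p$ is optimal, and the exponent for curves cannot
be lowered below $n-1$. The main tool is a Hodge index inequality for
approximate Zariski decompositions.}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge2$. The main
theorem of [BDPP04] says that if a line bundle $L$ on $X$ is not
pseudo-effective, then some covering family of curves $(C_t)$ satisfies
$L\cdot C_t<0$. The curves come out of a limiting process, and the theorem
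gives no information on their size.

\begin{question}
How large must the degree of the curves $C_t$ be, in terms of the distance
from $L$ to the pseudo-effective cone?
\end{question}

To measure these quantities we fix a very ample line bundle $H$ and put
\[ A=K_X+(n+2)H, \]
which is again very ample. The degree of a $p$-dimensional subvariety $Y$ is
$\deg Y=A^p\cdot Y$. On the N\'eron--Severi space $\NS(X)$ we use the norm
\[ \|L\|=\min\{m\ge0\;;\;mA+L\text{ and }mA-L\text{ are nef}\}. \]
We say that $L$ is pseudo-effective on $Y$ if its pull-back to a
desingularization of $Y$ is pseudo-effective. For a curve this means
$L\cdot Y\ge0$. Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be a line bundle on $X$.
\begin{itemize}
\item[\rm(i)] If $L+200n^6A$ is not pseudo-effective, there is a covering
family of curves $(C_t)$ with
\[ L\cdot C_t<0,\qquad \deg C_t\le 45n^4\,(3\|L\|)^{n-1/2}\deg X. \]
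\item[\rm(ii)] If $L+2n^2A$ is not pseudo-effective and $2\le p\le n$, there
is a covering family of $p$-dimensional subvarieties $(Y_t)$ such that $L$ is
not pseudo-effective on the general $Y_t$, and
\[ \deg Y_t\le(3\|L\|)^{n-p}\deg X. \]
\end{itemize}
\end{theorem}

If $L$ is not pseudo-effective, a large multiple of $L$ satisfies the
hypothesis of (i). Thus (i) contains [BDPP04, Theorem 0.2]. The bounds involve
neither the Picard number of $X$ nor the shape of its cones, so they are
uniform in families.

For real classes, let $d_p(X,\varepsilon)$ be the least $d\ge0$ with the
following property: whenever $L\in\NS(X)$, $\|L\|\le1$ and $L+\varepsilon A$
is not pseudo-effective, $L$ fails to be pseudo-effective on the general
member of a covering family of $p$-dimensional subvarieties of degree at most
$d$.

\begin{corollary}\label{real}
As $\varepsilon\to0$ we have
\[ d_1(X,\varepsilon)=O(\varepsilon^{-(n-1/2)}),\qquad
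   d_p(X,\varepsilon)=O(\varepsilon^{-(n-p)})\quad(2\le p\le n). \]
\end{corollary}

In dual terms, the movable curves of degree at most $d$ span a polyhedral cone
which approximates the whole movable cone to within $O(d^{-2/(2n-1)})$, see
Corollary \ref{polytope}. In the opposite direction we prove

\begin{theorem}\label{lower}
For every $n\ge2$ there are a projective $n$-fold $X$ and a constant $c>0$
such that $d_p(X,\varepsilon)\ge c\,\varepsilon^{-(n-p)}$ for $1\le p\le n-1$
and all small $\varepsilon>0$.
\end{theorem}

The exponents in Corollary \ref{real} are therefore optimal for every
$p\ge2$. For curves our result falls short of an exact answer. The best
exponent lies between $n-1$ and $n-\frac12$, and we do not determine it when
$n\ge3$ (see Remark \ref{gap}).

The duality theorem has been extended in several other ways. It holds for
transcendental classes on projective manifolds by Witt Nystr\"om [WN19], on
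all compact K\"ahler manifolds by Tosatti [Tos26], and in positive
characteristic by Fulger and Lehmann [FL17]. Closer to our question are the
results on which curves suffice. Building on [BFJ09], Lehmann and Xiao [LX19]
represent interior movable classes as positive products, and show that the
rays of irreducible movable curves are dense. Wu [Wu26] shows that smooth
curves with ample normal bundle are enough. These statements are qualitative.
For $L=K_X$, bend-and-break gives rational curves of controlled degree [MM86],
but we know of no earlier degree bound for the movable curves attached to an
arbitrary $L$.

Here is the idea of the proof. We add a multiple of $A$ to $L$ so as to get a
line bundle $D$ which is barely big. Following Demailly, Ein and Lazarsfeld
[DEL00], we blow up the asymptotic multiplier ideal of $D$ and write
$D+A=M+E$, with $M$ free and $E$ effective. The curves $M^{n-1}$ have small
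degree, but they may meet $E$ too often to be $L$-negative. Passing to a high
multiple of $D$, as in [BDPP04], cures this at a large cost in degree. We stop
instead at the \emph{surfaces} $M^{n-2}$, and show that $L$ already fails to
be pseudo-effective on them. This follows from the index estimate of \S3,
obtained by following the Hodge index theorem along a segment which joins $M$
to the positive part of $D$. The curves are then constructed on these surfaces
by means of a vanishing theorem. We use the orthogonality estimate of
[BDPP04], but not the duality theorem itself.

\section{Positivity of divisors: notation and known results}

A class and its pull-backs are denoted by the same letter, and modifications
are smooth and projective. We write $x\preccurlyeq y$ if $y-x$ is
pseudo-effective. A \emph{covering family} is an irreducible algebraic family
of cycles whose general member is a subvariety, and whose members cover a
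dense subset of $X$. A \emph{movable curve} is a reduced irreducible member of
a covering family of curves.

\begin{proposition}\label{ineq}
Let $W$ be a projective manifold of dimension $n\ge2$.
\begin{itemize}
\item[\rm(i)] A product of $n-1$ nef classes is non-negative on
pseudo-effective classes. Hence $x_1\cdots x_n\le y_1\cdots y_n$ for nef
classes $x_i\preccurlyeq y_i$.
\item[\rm(ii)] If $x,y$ are nef and $x-y$ is not big, then
$x^n\le n\,x^{n-1}\cdot y$.
\item[\rm(iii)] Let $\omega$ be an ample real class. The form
$x\cdot y\cdot\omega^{n-2}$ on $\NS(W)$ is non-degenerate, with exactly one
positive eigenvalue. If $n\ge3$ and $Z$ is a prime divisor or a nef class,
then
\[ (x^2\cdot Z\cdot\omega^{n-3})(Z\cdot\omega^{n-1})
   \le(x\cdot Z\cdot\omega^{n-2})^2\qquad\text{for all }x\in\NS(W). \]
\end{itemize}
\end{proposition}

For (i) and (ii) see [BDPP04, 4.4 and 4.2]. Part (iii) is the Hodge index
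theorem.

\begin{theorem}\label{zariski}
Let $D$ be a big line bundle on $X$. On a modification resolving the base
ideal of $|kD|$, write $D\equiv P_k+N_k$, where $kN_k$ is the fixed part and
$kP_k$ is free. Then, along a suitable sequence $k\to\infty$,
\[ P_k^n\to\Vol(D),\qquad N_k\cdot P_k^{n-1}\to0. \]
\end{theorem}

The first limit is Fujita's approximation theorem ([DEL00], [Laz04, \S11.4]).
The second then follows from the orthogonality estimate [BDPP04, 4.1]. The
numbers involved do not depend on the chosen modification.

\begin{theorem}[{[DEL00], [Laz04, \S\S11.1--11.2]}]\label{multiplier}
Let $D$ be a big line bundle on $X$, and let $\cJ$ be the asymptotic
multiplier ideal of the linear systems $|kD|$, with coefficient $1$. Then
\begin{itemize}
\item[\rm(i)] $\cO_X(K_X+(n+1)H+D)\otimes\cJ$ is globally generated;
\item[\rm(ii)] the base ideal of $|kD|$ is contained in $\cJ^k$ for all
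$k\ge1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{surfaces}
Let $S$ be a smooth projective surface.
\begin{itemize}
\item[\rm(i)] If $Q$ is a nef and big $\Q$-divisor, then
$H^i(S,K_S+\lceil Q\rceil)=0$ for $i>0$.
\item[\rm(ii)] The closed cone of curves of $S$ is generated by its
$K_S$-non-negative part and by irreducible curves $C$ with
$0<-K_S\cdot C\le3$.
\end{itemize}
\end{theorem}

Part (i) is the vanishing theorem of Miyaoka and Sakai [Sak84], which needs no
normal crossing hypothesis. Part (ii) is Mori's cone theorem [KM98, 1.24].

\section{The Hodge index theorem for a moving polarization}

If $P$ is ample, the form $x^2\cdot P^{n-2}$ is negative definite on the
hyperplane $x\cdot P^{n-1}=0$. The next lemma says how far the polarization
can be moved while the form stays non-positive on this \emph{fixed}
hyperplane.

\begin{lemma}\label{moving}
Let $W$ be a projective manifold of dimension $n\ge2$. Let $P$ be an ample
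real class, $A$ a nef and big class, and $F$ an effective $\R$-divisor such
that $M=P+A+F$ is nef. For $0\le t<1$ put $M_t=(1-t)P+tM$ and
\[ h_t=P^n-(n-2)\,A\cdot P^{n-1}-\frac{n-2}{(1-t)^{n-1}}\,F\cdot P^{n-1}. \]
If $h_t>0$, then
\[ h_t\,(x^2\cdot M_t^{n-2})\le(x\cdot P^{n-1})^2
   \qquad\text{for all }x\in\NS(W). \]
\end{lemma}

\begin{proof}
For $n=2$ this is the usual Hodge index theorem, so let $n\ge3$. For
$0\le s\le t$ the class $M_s$ is ample. By \ref{ineq}\,(iii) there is a unique
$\xi_s\in\NS(W)$, depending smoothly on $s$, such that
\begin{equation}\label{xi}
\xi_s\cdot x\cdot M_s^{n-2}=x\cdot P^{n-1}\qquad\text{for all }x\in\NS(W).
\end{equation}
Clearly $\xi_0=P$. Put $v(s)=\xi_s^2\cdot M_s^{n-2}=\xi_s\cdot P^{n-1}$.
Differentiating \eqref{xi} and then taking $x=\xi_s$, we find
\[ v'(s)=\xi_s'\cdot P^{n-1}=\xi_s'\cdot\xi_s\cdot M_s^{n-2}
        =-(n-2)\,\xi_s^2\cdot(A+F)\cdot M_s^{n-3}. \]
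Let $Z$ be either $A$ or a prime component of $F$. By \ref{ineq}\,(iii) and
\eqref{xi},
\[ \xi_s^2\cdot Z\cdot M_s^{n-3}\le
   \frac{(\xi_s\cdot Z\cdot M_s^{n-2})^2}{Z\cdot M_s^{n-1}}
   =\frac{(Z\cdot P^{n-1})^2}{Z\cdot M_s^{n-1}}. \]
Since $P\preccurlyeq M_s$, we have $A\cdot M_s^{n-1}\ge A\cdot P^{n-1}$. For a
prime divisor $Z$, the nefness of $M$ gives
$Z\cdot M_s^{n-1}\ge(1-t)^{n-1}Z\cdot P^{n-1}$. Therefore
\[ v'(s)\ge-(n-2)\Big(A\cdot P^{n-1}
   +\frac{F\cdot P^{n-1}}{(1-t)^{n-1}}\Big). \]
As $v(0)=P^n$, integration yields $v(t)\ge h_t>0$.

Thus $\xi_t$ is a positive vector for the form $x\cdot y\cdot M_t^{n-2}$,
which has only one positive eigenvalue. It follows that
\[ v(t)\,(x^2\cdot M_t^{n-2})\le(\xi_t\cdot x\cdot M_t^{n-2})^2
   =(x\cdot P^{n-1})^2. \]
This proves the lemma when $x^2\cdot M_t^{n-2}\ge0$, and the other case is
trivial.
\end{proof}

\section{Zariski decomposition and the index estimate}

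Let $D$ be a big line bundle on $X$, with asymptotic multiplier ideal $\cJ$.
Choose a log resolution $X'\to X$ of $\cJ$ which is an isomorphism outside the
zero set of $\cJ$. We write
\[ \cJ\cO_{X'}=\cO_{X'}(-E),\qquad M=D+A-E, \]
and denote by $E_i$ the components of $E$. They are smooth, and their union
contains the exceptional locus. By \ref{multiplier}\,(i) the bundle $M-H$ is
globally generated. Hence $|M|$ is free, and it embeds $X'\setminus E$.

The point of the following estimate is that no multiple of $D$ has to be
taken in the definition of $M$.

\begin{theorem}\label{index}
Assume that $D-(n-1)A$ is big and that $D-nA$ is not big. Then there is a
linear form $\alpha$ on $\NS(X')$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\alpha(E_i)=0$ for all $i$, $\alpha(A)>0$, and
$\sigma=\alpha(D)/\alpha(A)$ satisfies $n-1\le\sigma\le n^2$.
\item[\rm(ii)] If $D\preccurlyeq\mu A$, then $\alpha(A)\le\mu^{n-1}\deg X$.
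\item[\rm(iii)] For all $x\in\NS(X')$,
\[ (\sigma-n+2)\,\alpha(A)\,(x^2\cdot M^{n-2})\le\alpha(x)^2. \]
\end{itemize}
\end{theorem}

\begin{proof}
Take the decompositions $D\equiv P_k+N_k$ of Theorem \ref{zariski} on
modifications $X_k$ dominating $X'$. By \ref{multiplier}\,(ii), the divisor
$N_k-E$ is effective. For $k$ large, $P_k$ is nef and big, so it becomes ample
after subtracting an arbitrarily small multiple of a suitable effective
divisor. Adding this multiple to $N_k$, we may assume that $P_k$ is ample,
while keeping the two limits of Theorem \ref{zariski}.

Fix an ample class $A'$ on $X'$ with $D\preccurlyeq A'$ and
$M\preccurlyeq A'$. For $x$ nef on $X'$ we have
$0\le x\cdot P_k^{n-1}\le x\cdot A'^{\,n-1}$. After passing to a subsequence,
the limit
\[ \alpha(x)=\lim_k x\cdot P_k^{n-1} \]
therefore exists for all $x\in\NS(X')$. It is non-negative on
pseudo-effective classes, and (ii) follows from \ref{ineq}\,(i).

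Theorem \ref{zariski} gives $\alpha(D)=\Vol(D)>0$ and
$\alpha(E)\le\lim N_k\cdot P_k^{n-1}=0$. Hence $\alpha(E_i)=0$ for all $i$.
Since $P_k-nA$ is not big, \ref{ineq}\,(ii) gives
$P_k^n\le n^2A\cdot P_k^{n-1}$, so that $\alpha(D)\le n^2\alpha(A)$. Since
$D-(n-1)A$ is big, $\alpha(D)\ge(n-1)\alpha(A)$. This proves (i).

For (iii), fix $x\in\NS(X')$ and $0<t<1$, and apply Lemma \ref{moving} on
$X_k$ to
\[ M\equiv P_k+A+F_k,\qquad F_k=N_k-E. \]
As $0\le F_k\cdot P_k^{n-1}\le N_k\cdot P_k^{n-1}\to0$, the number $h_t$ of the
lemma converges, when $k\to\infty$, to
\[ h=\alpha(D)-(n-2)\alpha(A)=(\sigma-n+2)\,\alpha(A)>0. \]
Write $x=x_1-x_2$ with $x_1,x_2$ nef on $X'$, and put
$c=(x_1+x_2)^2\cdot A'^{\,n-2}$. By \ref{ineq}\,(i) we have
$|x^2\cdot P_k^i\cdot M^{n-2-i}|\le c$ for all $i$ and $k$. Hence
\[ x^2\cdot\big((1-t)P_k+tM\big)^{n-2}
   \ge t^{n-2}\,x^2\cdot M^{n-2}-(1-t^{n-2})\,c. \]
In the limit $k\to\infty$, the lemma gives
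\[ h\,\big(t^{n-2}\,x^2\cdot M^{n-2}-(1-t^{n-2})\,c\big)\le\alpha(x)^2. \]
It remains to let $t\to1$.
\end{proof}

\section{Movable surfaces}

In this section we prove Theorem \ref{main}\,(ii). Let $L$ be a line bundle
such that $L+2n^2A$ is not pseudo-effective, and let $j$ be the largest
integer such that $L+jA$ is not big. Then $2n^2\le j\le\|L\|$. We put
\[ D=L+(j+n)A,\qquad G=D+A,\qquad\mu=3\|L\|,\qquad\Delta=\mu^{n-1}\deg X. \]
The bundle $D$ satisfies the hypotheses of Theorem \ref{index}, whose notation
we keep. In particular $G=M+E$ on $X'$. Since $j+n+1\le2\|L\|$, the classes
$\mu A\pm G$ are nef.

For $2\le p\le n$, let $Y_p\subset X'$ be the intersection of $n-p$ general
members of $|M|$. By Bertini's theorems $Y_p$ is smooth and irreducible. It
maps birationally onto its image in $X$, and these images form a covering
family. As $M\preccurlyeq\mu A$, their degree is
\begin{equation}\label{degree}
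A^p\cdot M^{n-p}\le\mu^{n-p}\deg X.
\end{equation}

\begin{proposition}\label{nefclass}
On the general surface $Y=Y_2$ there is a nef real class $Q$ with $Q^2>0$,
orthogonal to every component of $E\cap Y$, such that $G-Q$ is a real linear
combination of these components. Moreover, with all intersection numbers
computed on $Y$,
\[ G\cdot Q=Q^2\le(2n^2+2)\,A\cdot Q,\qquad A\cdot Q\le2n\Delta,\qquad
   (K_Y+3A)\cdot Q\le(n+2)\,Q^2. \]
\end{proposition}

\begin{proof}
Consider the function
\[ (\varphi_i)\longmapsto\Big(M+\sum\varphi_iE_i\Big)^2\cdot M^{n-2} \]
of the real variables $\varphi_i$. It is a polynomial of degree at most $2$,
and it is bounded above by \ref{index}\,(i) and (iii). So it attains its
maximum. Since $E_i\cdot M^{n-1}\ge0$ and $E_i\cdot E_l\cdot M^{n-2}\ge0$ for
$i\ne l$, its value does not decrease when every $\varphi_i$ is replaced by
$|\varphi_i|$. We can therefore choose a maximum point with all
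$\varphi_i\ge0$. The class $Q=M+\sum\varphi_iE_i$ then satisfies
$Q\cdot E_i\cdot M^{n-2}=0$ for all $i$.

Let $e$ be the dimension of the image of $E_i$ under the morphism defined by
$|M|$. If $e<n-2$, then $E_i\cap Y$ is empty. If $e=n-1$, it is irreducible by
Bertini's theorem. If $e=n-2$, it is a union of general fibers of the Stein
factorization of this morphism on $E_i$, and these fibers are irreducible and
numerically equivalent in $X'$. In each case $Q$ has degree $0$ on every
component of $E_i\cap Y$. It has non-negative degree on all other curves of
$Y$, because $\varphi_i\ge0$. So $Q$ is nef on $Y$, and on $Y$ we have
\[ G\cdot Q=Q^2=M\cdot Q\ge M^2>0. \]

Put $\lambda=\sigma+1\le n^2+1$, so that $\alpha(Q)=\alpha(G)=\lambda\alpha(A)$.
Theorem \ref{index}\,(iii) with $x=Q-\lambda A$ gives $(Q-\lambda A)^2\le0$ on
$Y$. Hence $Q^2\le2\lambda\,A\cdot Q$, which is the first inequality. With
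$x=Q+\lambda A$ it gives
\[ 2\lambda\,A\cdot Q\le(Q+\lambda A)^2
   \le\frac{4\lambda^2\alpha(A)}{\sigma-n+2}. \]
Now $\lambda/(\sigma-n+2)\le n$ because $\sigma\ge n-1$, and
$\alpha(A)\le\Delta$ by \ref{index}\,(ii). This proves the second inequality.

Finally, $K_Y$ is the restriction of $K_X+K_{X'/X}+(n-2)M$. The divisor
$K_{X'/X}$ is supported on $E$, and $A-K_X$ is ample. Thus
\[ (K_Y+3A)\cdot Q\le4A\cdot Q+(n-2)Q^2. \]
A multiple of $D=G-A$ is effective on $X$, hence on the general $Y$. So
$A\cdot Q\le G\cdot Q=Q^2$, and the third inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
We have $L=G-(j+n+1)A$ with $j\ge2n^2$. Proposition \ref{nefclass} shows that
$A\cdot Q>0$ and that
\[ L\cdot Q\le(1-n)\,A\cdot Q<0. \]
Since $Q$ is nef, $L$ is not pseudo-effective on the general $Y_2$. A general
$Y_p$ carries a covering family of such surfaces, and a pseudo-effective class
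on $Y_p$ would remain pseudo-effective on a very general one of them. Hence
$L$ is not pseudo-effective on $Y_p$. The degree bound is \eqref{degree}.
\end{proof}

\section{Proof of the effective duality theorem}

We now have to replace the real class $Q$ by an actual curve of controlled
degree. This is a problem on a single surface.

\begin{lemma}\label{rounding}
Let $S$ be a smooth projective surface, and let $A$ be a big and globally
generated line bundle such that $B=K_S+3A$ is nef. Let $G$ be a line bundle
with
\[ G\equiv Q+R,\qquad R=\sum r_i\Gamma_i,\quad r_i\in\R, \]
where the $\Gamma_i$ are distinct irreducible curves, $Q$ is nef, $Q^2>0$ and
$Q\cdot\Gamma_i=0$ for all $i$. Suppose that $\mu,\Delta,a\ge1$ are numbers
such that
\begin{itemize}
\item[\rm(a)] $\mu A\pm G$ are nef;
\item[\rm(b)] $\mu A^2\le\Delta$, \ $A\cdot\sum\Gamma_i\le\Delta$ \ and \
$A\cdot Q\le a\Delta$;
\item[\rm(c)] $Q^2\le a\,A\cdot Q$ \ and \ $B\cdot Q\le a\,Q^2$.
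\end{itemize}
Then there are infinitely many irreducible curves $C\subset S$ with
\[ G\cdot C\le7a^3\,A\cdot C,\qquad 0<A\cdot C\le5a^2\mu^{1/2}\Delta. \]
\end{lemma}

\begin{proof}
\emph{Step 1: the linear system.} The intersection matrix of the $\Gamma_i$ is
negative definite by the Hodge index theorem. The $r_i$ are determined by the
equations $R\cdot\Gamma_i=G\cdot\Gamma_i$, so they are rational. Let
$k=\lceil\mu^{1/2}\Delta/(A\cdot Q)\rceil$, and consider the line bundle
\[ \Theta=K_S+3A+kG-\sum\lfloor kr_i\rfloor\Gamma_i\equiv kQ+B+\Psi, \]
where $\Psi=\sum\psi_i\Gamma_i$ with $0\le\psi_i<1$. By \ref{surfaces}\,(i),
$H^q(S,\Theta+lA)=0$ for $q>0$ and $l\ge-3$.

Let $\phi:S\to\mathbb P^N$ be the morphism given by $|A|$. The vanishing for
$l\gg0$ shows that $R^q\phi_*\Theta=0$ for $q>0$. Hence $\phi_*\Theta$ is
$0$-regular in the sense of Castelnuovo and Mumford, and so it is globally
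generated. It follows that the base locus of $|\Theta|$ lies in the finitely
many curves contracted by $\phi$. Both $A$ and, by (a), $G$ have degree $0$ on
these curves. We shall prove that
\begin{equation}\label{theta}
G\cdot\Theta\le7a^3\,A\cdot\Theta,\qquad 0<A\cdot\Theta\le5a^2\mu^{1/2}\Delta.
\end{equation}
The same inequalities then hold for the moving part of $|\Theta|$. Given any
finite set of curves containing the contracted ones, a general member of the
moving part has no component in this set, and one of its components satisfies
the required inequalities. So \eqref{theta} implies the lemma.

\smallskip
\emph{Step 2: norms.} On $Q^\perp$ we use the euclidean norm
$|x|=(-x^2)^{1/2}$, and we write $x_\perp$ for the orthogonal projection of a
class $x$ to $Q^\perp$. If $x$ is nef, then $x^2\ge0$ gives
$|x_\perp|\le x\cdot Q/(Q^2)^{1/2}$. By (b) and (c) we have $Q^2\le a^2\Delta$,
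and therefore
\[ |B_\perp|\le a^2\Delta^{1/2},\qquad
   A\cdot B\le\frac{2(A\cdot Q)(B\cdot Q)}{Q^2}\le2a^2\Delta. \]
Adding the two inequalities $(\mu A\pm G)^2\ge0$, we get
$-G^2\le\mu^2A^2\le\mu\Delta$. Thus
\[ |R|^2=Q^2-G^2\le2a^2\mu\Delta. \]
Let $\Gamma$ be the sum of those $\Gamma_i$ for which $G\cdot\Gamma_i>0$. Each
of them has $A\cdot\Gamma_i\ge1$ by (a), so there are at most $\Delta$ of them.
Adjunction gives $(K_S+\Gamma)\cdot\Gamma\ge-2\Delta$, whence
\[ |\Gamma|^2\le B\cdot\Gamma+2\Delta\le a^2\Delta^{1/2}|\Gamma|+2\Delta. \]
It follows that $|\Gamma|\le2a^2\Delta^{1/2}$.

\smallskip
\emph{Step 3: proof of \eqref{theta}.} We have
$G\cdot\Psi\le G\cdot\Gamma=R\cdot\Gamma$ and $G\cdot B=Q\cdot B+R\cdot B_\perp$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{loss}
G\cdot(B+\Psi)\le a^3\Delta+|R|\,\big(|B_\perp|+|\Gamma|\big)
\le6a^3\mu^{1/2}\Delta.
\end{equation}
The choice of $k$ gives $\mu^{1/2}\Delta\le k\,A\cdot Q\le A\cdot\Theta$. Hence
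\[ G\cdot\Theta\le kQ^2+6a^3\mu^{1/2}\Delta\le(a+6a^3)\,A\cdot\Theta
   \le7a^3\,A\cdot\Theta. \]
Finally
\[ A\cdot\Theta=k\,A\cdot Q+A\cdot B+A\cdot\Psi
   \le(\mu^{1/2}\Delta+a\Delta)+2a^2\Delta+\Delta\le5a^2\mu^{1/2}\Delta.
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
We keep the notation of \S4, where now $j\ge200n^6$. Starting from a general
$Y=Y_2$, we successively blow down the $(-1)$-curves which are mapped to points
of $X$. This gives a factorization $Y\to S\to X$ with $S$ smooth. A curve of
$S$ contracted in $X$ has negative self-intersection and is not a
$(-1)$-curve, so $K_S$ is non-negative on it. Every $K_S$-negative curve
therefore has $A$-degree at least $1$, and $K_S+3A$ is nef by
\ref{surfaces}\,(ii).

The curves contracted by $Y\to S$ lie in $E\cap Y$, so they are orthogonal to
$Q$. Thus $Q$ is the pull-back of a nef class on $S$, and
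$K_S\cdot Q=K_Y\cdot Q$. Let the $\Gamma_i$ be the images in $S$ of the
remaining components of $E\cap Y$. By \eqref{degree},
\[ A\cdot\sum\Gamma_i\le A\cdot E\cdot M^{n-2}\le A\cdot G\cdot M^{n-2}
   \le\mu\,A^2\cdot M^{n-2}\le\Delta. \]
Together with Proposition \ref{nefclass}, this shows that Lemma \ref{rounding}
applies with $a=3n^2$. We obtain infinitely many irreducible curves
$C\subset S$ with
\[ L\cdot C\le(189n^6-j-n-1)\,A\cdot C<0,\qquad
   A\cdot C\le45n^4\mu^{n-1/2}\deg X. \]
Their images in $X$ are $L$-negative curves obeying the same degree bound. As
$Y$ varies, the union of these images is Zariski dense in $X$. The irreducible
curves of bounded degree form finitely many irreducible families in the Chow
variety, and the degree of $L$ is constant in each family. One of the
$L$-negative families must therefore be covering.
\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
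Choose $r>0$ such that every real class lies within distance $r$ of the class
of a line bundle. Let $\|L\|\le1$, and suppose that $L+\varepsilon A$ is not
pseudo-effective. Put $\ell=(200n^6+2r)/\varepsilon$, and take a line bundle
$L'$ with $\|L'-\ell L-rA\|\le r$. Then $L'-\ell L$ and $\ell L+2rA-L'$ are
nef, and $\|L'\|\le\ell+2r$. Since
$L'+200n^6A\preccurlyeq\ell(L+\varepsilon A)$, both parts of Theorem \ref{main}
apply to $L'$. As $L'-\ell L$ is nef, $L$ fails to be pseudo-effective on every
subvariety on which $L'$ does.
\end{proof}

\begin{corollary}\label{polytope}
Let $\Sigma$ be the slice $A\cdot\gamma=1$ of the closed cone of movable
curves. For $d\ge\deg X$, let $\Sigma_d\subset\Sigma$ be the convex hull of the
classes $[C]/\deg C$ of movable curves of degree at most $d$. Then the
Hausdorff distance between $\Sigma_d$ and $\Sigma$ is $O(d^{-2/(2n-1)})$.
\end{corollary}

\begin{proof}
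The set $\Sigma_d$ is a non-empty polytope. Let $\gamma\in\Sigma$ be at
distance $\delta>0$ from it, in the dual norm. By the Hahn--Banach theorem
there is a class $L_0$ of norm $1$ whose minimum $t$ on $\Sigma_d$ satisfies
$L_0\cdot\gamma\le t-\delta$. We have $|t|\le1$, so $L=\frac12(L_0-tA)$ has
norm at most $1$. It is non-negative on $\Sigma_d$, while
$(L+\frac\delta4A)\cdot\gamma<0$. Hence $d<d_1(X,\delta/4)$, and we conclude by
Corollary \ref{real}.
\end{proof}

\section{Lower bounds}

The manifolds of Theorem \ref{lower} are products of an abelian variety and a
curve. We shall see that an $L$-negative curve is almost tangent to a linear
foliation, and that this forces it to spread through the abelian fibers.

Let $T$ be an abelian variety of dimension $g=n-1$, with linear coordinates
$w_l$ such that $\omega=i\sum dw_l\wedge d\overline w_l$ represents an ample
line bundle. Let $u:B\hookrightarrow T$ be a smooth complete intersection
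curve of very ample divisors, with $B=T$ if $g=1$. By the Lefschetz theorem,
$u^*$ is injective on $H^1(T,\R)$. On $X=T\times B$ we consider the form
$\beta=u^*\omega$, pulled back from $B$, and the closed semi-positive forms
\[ \eta_s=i\sum_l(dw_l-s\,u^*dw_l)\wedge\overline{(dw_l-s\,u^*dw_l)},
   \qquad s\in\R. \]
The class $\{\eta_s\}$ is a polynomial in $s$. For integral $s$ it is the
pull-back of $\{\omega\}$ by the morphism $(w,b)\mapsto w-s\,u(b)$. Hence it
belongs to $\NS(X)$ for all $s$. For $0<s,\delta\le1$ we put
\[ L_s=\{\eta_s\}-\delta^2s^2\{\beta\}. \]

\begin{proposition}\label{spread}
Fix $\delta>0$ small enough. There is a constant $c>0$ such that, for all small
$s$ and $1\le p\le n-1$, every $p$-dimensional subvariety $Y\subset X$
containing a curve $C$ with $L_s\cdot C<0$ satisfies
$\deg Y\ge c\,s^{-2(n-p)}$.
\end{proposition}

\begin{proof}
The symbol $\lesssim$ denotes an inequality up to a constant independent of
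$s$, $\delta$, $C$ and $Y$. We may take $C$ irreducible, and we replace it by
its normalization. Let $w:C\to T$ and $\pi:C\to B$ be the projections. Since
$L_s\cdot C<0$, the map $\pi$ has degree $e>0$, and
$\int_C\eta_s\lesssim\delta^2s^2e$.

Let $x_1,\dots,x_{2g}$ be the real and imaginary parts of the $w_l$, and put
$a_j=u^*dx_j$. On $C$ we write
\[ w^*dx_j=s\,\pi^*a_j+\theta_j. \]
The $L^2$ norm of $1$-forms on a Riemann surface is conformally invariant. In
particular $\|\pi^*\gamma\|_2=e^{1/2}\|\gamma\|_2$ for every $1$-form $\gamma$
on $B$. The bound on $\int_C\eta_s$ gives
\begin{equation}\label{energy}
\|\theta_j\|_2\lesssim\delta s\,e^{1/2},\qquad
\|w^*dx_j\|_2\lesssim s\,e^{1/2}.
\end{equation}

\emph{Step 1: smoothing the fibers of $C$.} We give $T$ its Haar probability
measure, and $B$ the probability measure $db$ proportional to $\beta$. Put
$r=s/\delta$, which is smaller than the injectivity radius of $T$ when $s$ is
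small. Let $\rho\ge0$ be a smooth function on $T$ with integral $1$, supported
in the ball of radius $r$ about $0$, and such that
$\|\nabla\rho\|_1\lesssim1/r$. Counting points with multiplicities, set
\[ f_b(x)=\frac1e\sum_{\pi(z)=b}\rho(x-w(z)),\qquad f=\int_Bf_b\,db. \]
For fixed $x$, the function $b\mapsto f_b(x)$ is continuous, and it is smooth
outside the branch points of $\pi$. Its differential is integrable: measuring
$dw$ in the metric pulled back from $B$, we have
\[ \int_B|d_bf_b(x)|\,db\le\frac1e\int_C|\nabla\rho(x-w)|\,|dw|\,\pi^*db. \]
By \eqref{energy} and the Cauchy--Schwarz inequality,
$\int_C|dw|\,\pi^*db\lesssim se$. We apply the $L^1$ Poincar\'e inequality on
$B$ and integrate in $x$. This gives
\begin{equation}\label{poincare}
\int_B\|f_b-f\|_1\,db\lesssim s/r=\delta.
\end{equation}

\emph{Step 2: $f$ is almost constant.} The argument here is modelled on
Allard's constancy lemma [All86]. The classes of the $a_j$ are linearly
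independent, so there are closed real $1$-forms $\gamma_k$ on $B$ such that
$\int_Ba_j\wedge\gamma_k$ is $1$ for $j=k$ and $0$ otherwise. By Stokes'
formula,
\[ \int_Cd\big(\rho(x-w)\big)\wedge\pi^*\gamma_k=0\qquad\text{for all }x\in T. \]
After division by $se$, this reads $\partial_kf+\sum_j\partial_jh_{jk}=0$,
where
\[ h_{jk}(x)=\int_B\big(f_b(x)-f(x)\big)\,a_j\wedge\gamma_k
   +\frac1{se}\int_C\rho(x-w)\,\theta_j\wedge\pi^*\gamma_k. \]
By \eqref{energy} and \eqref{poincare}, $\|h_{jk}\|_1\lesssim\delta$. Let
$\Delta_T$ be the flat Laplacian. Since $f$ has mean value $1$, we obtain
\[ f-1=-\sum_{j,k}\Delta_T^{-1}\partial_j\partial_kh_{jk}. \]
The operators $\Delta_T^{-1}\partial_j\partial_k$ are Calder\'on--Zygmund
operators, hence of weak type $(1,1)$ (see [CZ54], [Ste70]). So the set
$\{f<\frac12\}$ has measure $\lesssim\delta$.

By \eqref{poincare} there is a point $b\in B$ with
$\|f_b-f\|_1\lesssim\delta$. For this $b$, the set $\{f_b=0\}$ also has measure
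$\lesssim\delta$. We fix $\delta$ so small that this measure is at most
$\frac12$. Then the $r$-neighborhood of $w(\pi^{-1}(b))$ in $T$ has measure at
least $\frac12$.

\smallskip
\emph{Step 3: the degree of $Y$.} The variety $Y$ dominates $B$. Its fiber
$Y_b\subset T$ therefore has pure dimension $p-1$ and volume $\lesssim\deg Y$,
and it contains $w(\pi^{-1}(b))$. By Lelong's inequality, a ball of radius $r$
centered on $Y_b$ meets $Y_b$ in a set of volume $\gtrsim r^{2(p-1)}$. So a
maximal $2r$-separated subset of $Y_b$ has $\lesssim r^{-2(p-1)}\deg Y$ points.
The balls of radius $3r$ about these points cover the $r$-neighborhood of
$Y_b$. By Step 2,
\[ \tfrac12\lesssim r^{2g-2(p-1)}\deg Y=(s/\delta)^{2(n-p)}\deg Y.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $\delta$ as in Proposition \ref{spread}. The form $\eta_s$ has rank
$g=n-1$, and $\eta_s^g\wedge\beta=\omega^g\wedge\beta$. Hence
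\[ L_s\cdot\{\eta_s\}^{n-1}=-\delta^2s^2\int_X\omega^g\wedge\beta. \]
The class $\{\eta_s\}$ is nef, and it stays bounded for $s\le1$. So there are
constants $c_1,c_2>0$ such that $L_s+c_1s^2A$ is not pseudo-effective and
$\|L_s\|\le c_2$. Take $L=L_s/c_2$ and $\varepsilon=c_1s^2/c_2$. If $L$ is not
pseudo-effective on a subvariety $Y$, it is not nef on $Y$, so $Y$ contains an
$L_s$-negative curve. Proposition \ref{spread} now gives the required bound.
\end{proof}

\begin{remark}\label{gap}
The extra $\frac12$ in the exponent for curves comes entirely from the
Cauchy--Schwarz inequality \eqref{loss}. It can be removed in two simple cases.

Suppose first that every pseudo-effective class on $X$ is nef. Then the bundle
$G$ of \S4 is very ample, and $G-(n+1)A$ is not big. By \ref{ineq}\,(ii) we have
$G^n\le n(n+1)A\cdot G^{n-1}$. So the complete intersection curves $G^{n-1}$
are $L$-negative, and they have degree at most $\mu^{n-1}\deg X$.

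Suppose next that $n=2$, that $\|L\|\le1$ and that $L+\varepsilon A$ is not
pseudo-effective. By Kleiman's duality there is a nef class $\gamma$ with
$A\cdot\gamma=1$ and $L\cdot\gamma<-\varepsilon$. For $t>0$, choose an ample
line bundle $N_t$ at bounded distance from $t\gamma$. Then $A+N_t$ is very
ample, and $L\cdot(A+N_t)\le-t\varepsilon+O(1)$.

In both cases $d_1(X,\varepsilon)=O(\varepsilon^{-(n-1)})$. We do not know
whether this holds for every projective manifold.
\end{remark}

\section*{References}

{\small
\begin{list}{}{\leftmargin=2.1cm\labelwidth=1.9cm\labelsep=0.2cm
\itemsep=1pt\renewcommand{\makelabel}[1]{\bfseries#1\hfil}}

\item[{[All86]}] Allard, W.K.: \emph{An integrality theorem and a regularity
theorem for surfaces whose first variation with respect to a parametric
elliptic integrand is controlled}; Proc.\ Sympos.\ Pure Math.\ {\bf44} (1986),
1--28.

\item[{[BDPP04]}] Boucksom, S.; Demailly, J.-P.; P\u aun, M.; Peternell, Th.:
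\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}; arXiv:math/0405285 (we follow the numbering of
this version); J.\ Algebraic Geom.\ {\bf22} (2013), 201--248.

\item[{[BFJ09]}] Boucksom, S.; Favre, C.; Jonsson, M.: \emph{Differentiability
of volumes of divisors and a problem of Teissier}; J.\ Algebraic Geom.\
{\bf18} (2009), 279--308.

\item[{[CZ54]}] Calder\'on, A.P.; Zygmund, A.: \emph{Singular integrals and
periodic functions}; Studia Math.\ {\bf14} (1954), 249--271.

\item[{[DEL00]}] Demailly, J.-P.; Ein, L.; Lazarsfeld, R.: \emph{A
subadditivity property of multiplier ideals}; Michigan Math.\ J.\ {\bf48}
(2000), 137--156.

\item[{[FL17]}] Fulger, M.; Lehmann, B.: \emph{Zariski decompositions of
numerical cycle classes}; J.\ Algebraic Geom.\ {\bf26} (2017), 43--106.

\item[{[KM98]}] Koll\'ar, J.; Mori, S.: \emph{Birational geometry of algebraic
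varieties}; Cambridge Univ.\ Press, 1998.

\item[{[Laz04]}] Lazarsfeld, R.: \emph{Positivity in algebraic geometry I, II};
Springer, 2004.

\item[{[LX19]}] Lehmann, B.; Xiao, J.: \emph{Positivity functions for curves on
algebraic varieties}; Algebra Number Theory {\bf13} (2019), 1243--1279.

\item[{[MM86]}] Miyaoka, Y.; Mori, S.: \emph{A numerical criterion for
uniruledness}; Ann.\ of Math.\ {\bf124} (1986), 65--69.

\item[{[Sak84]}] Sakai, F.: \emph{Weil divisors on normal surfaces}; Duke
Math.\ J.\ {\bf51} (1984), 877--887.

\item[{[Ste70]}] Stein, E.M.: \emph{Singular integrals and differentiability
properties of functions}; Princeton Univ.\ Press, 1970.

\item[{[Tos26]}] Tosatti, V.: \emph{Transcendental Morse inequality on K\"ahler
manifolds}; arXiv:2608.30153 (2026).

\item[{[WN19]}] Witt Nystr\"om, D.: \emph{Duality between the pseudoeffective
and the movable cone on a projective manifold}, with an appendix by
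S.~Boucksom; J.\ Amer.\ Math.\ Soc.\ {\bf32} (2019), 675--689.

\item[{[Wu26]}] Wu, J.: \emph{Movable curves and ample normal bundles};
arXiv:2610.33724 (2026).

\end{list}}

\end{document}
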